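\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\B{{\mathbb B}}
\newcommand\LL{{\mathbb L}}
\newcommand\ind{{\mathbf 1}}
\newcommand\Cov{{\mathrm{Cov}}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rqe}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large A short proof of the empirical central limit theorems\\[3pt]
for ergodic automorphisms of the torus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip10pt
\noindent{\it Key words}: Sequential empirical process, Kiefer process, Toral automorphisms, Fej\'er kernel, Coupling.\vskip5pt
\noindent{\it Mathematics Subject Classification}: 60F17, 37D30.

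\begin{center}{\bf Abstract}\end{center}
Dedecker, Merlev\`ede and P\`ene showed that, for an ergodic toral automorphism $T$, the sequential empirical process of $(f\circ T^k)_{k\ge1}$ converges to a Kiefer process when $f:\T^d\to\R^\ell$ has a suitable logarithmic modulus of continuity and H\"older marginal distribution functions. We give a short proof of this theorem, under a weaker condition which does not depend on $\ell$, and of its counterpart in $\LL^p$. The main observation is that distant blocks of the orbit become exactly independent when each point is moved by a small noise with a Fej\'er density. Classical results on independent random variables then suffice.

\section{Introduction}

Let $T$ be the automorphism of $\T^d=\R^d/\Z^d$, $d\ge2$, induced by a matrix $M\in GL_d(\Z)$. We suppose throughout that $M$ has no root of unity among its eigenvalues, that is, that $T$ is ergodic for the Haar probability measure $\bar\lambda$. Eigenvalues of modulus one are allowed, with arbitrary Jordan blocks.

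For a regular function $f$, the central limit theorem for the partial sums of $(f\circ T^k)$ goes back to Leonov \cite{Le}, and invariance principles were obtained by Le Borgne \cite{LB}. We are concerned with the empirical distribution function. Given a continuous function $f=(f_1,\dots,f_\ell):\T^d\to\R^\ell$, put
$$
F(s)=\bar\lambda(f\le s)\quad\text{and}\quad S_n(s)=\sum_{k=1}^n\big(\ind_{f\circ T^k\le s}-F(s)\big),\qquad s\in\R^\ell,
$$
inequalities between vectors being read coordinatewise. Dedecker, Merlev\`ede and P\`ene \cite{DMP} established the weak convergence of $n^{-1/2}S_{[nt]}(s)$ in $\ell^\infty([0,1]\times\R^\ell)$ and, for $\ell=1$, as an $\LL^p$-valued process. They estimate conditional expectations along the unstable leaves of Lind's partition \cite{Li}, and combine these estimates with a martingale approximation and a Rosenthal inequality for non-adapted sequences.

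We prove both theorems, under weaker assumptions, without any of these tools. We replace $T^kx$ by $T^kx+\xi_k$, where the $\xi_k$ are independent and have the Fej\'er kernel of order $N$ as density. The noise removes all frequencies larger than $N$, and the remaining ones cannot cancel across a time gap of length $C\log N$. Perturbed points separated by such gaps are therefore independent and uniformly distributed. Since independence is preserved by measurable maps, indicator functions need no smoothing.

The theorems are stated and compared with earlier ones in Section \ref{results}. Section \ref{prob} treats stationary sequences which are close to sequences with independent blocks. In Section \ref{torus} we prove the independence property of the perturbed orbit, and in Section \ref{proofs} we deduce the theorems. Section \ref{add} records a consequence for partial sums.

We write $|\cdot|$ for the maximum norm, and also for the induced distance to $0$ on $\T^d$. Our assumptions, which do not depend on this choice of norm, involve the modulus of continuity
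$$
\omega(f,\delta)=\sup\{|f(x)-f(y)|:\ |x-y|\le\delta\}.
$$
Convergence in distribution in non-separable spaces is understood as in \cite{VW}.

\section{Empirical central limit theorems}\label{results}

\subsection{Convergence in $\LL^p$}

For a separable Banach space $\B$, we give the space $D_\B([0,1])$ of $\B$-valued c\`adl\`ag paths the uniform metric. A Wiener process with covariance operator $\Lambda$ is a continuous centered Gaussian process $W$ in $\B$ with $\Cov(g(W_t),h(W_{t'}))=\min(t,t')\Lambda(g,h)$ for $g,h\in\B^*$. It is square integrable by Fernique's theorem. We write $\LL^p=\LL^p(\R,ds)$.

\begin{thm}\label{EmpLp}
Let $p\in[2,\infty[$, and let $f:\T^d\to\R$ be a continuous function such that
\begin{equation}\label{condLp}
\int_0^{1/2}\frac{\omega(f,t)^{1/p}}{t\,|\log t|^{1/2}}\,dt<\infty .
\end{equation}
Then $\{n^{-1/2}S_{[nt]},\,t\in[0,1]\}$ converges in distribution in $D_{\LL^p}([0,1])$. The limit is the Wiener process with covariance operator
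$$
\Lambda_p(g,h)=\sum_{k\in\Z}\Cov\Big(\int_\R g(s)\ind_{f\le s}\,ds,\int_\R h(s)\ind_{f\circ T^k\le s}\,ds\Big),\qquad g,h\in\LL^{p/(p-1)},
$$
and this series converges absolutely.
\end{thm}

\begin{rqe}
The condition in \cite{DMP} has $|\log t|^{1/p}$ in place of $|\log t|^{1/2}$. It coincides with \eqref{condLp} for $p=2$ and is more restrictive for $p>2$.
\end{rqe}

\subsection{Convergence to the Kiefer process}

The main result is the following.

\begin{thm}\label{Kiefer}
Let $f=(f_1,\dots,f_\ell):\T^d\to\R^\ell$ be continuous. Suppose that each $f_i$ has a continuous distribution function $F_i$, and that for some $b>1$
\begin{equation}\label{condK}
\max_{1\le i\le\ell}\omega(F_i\circ f_i,x)=O(|\log x|^{-b})\quad\text{as }x\to0 .
\end{equation}
Then $\{n^{-1/2}S_{[nt]}(s),\,t\in[0,1],\,s\in\R^\ell\}$ converges in distribution in $\ell^\infty([0,1]\times\R^\ell)$. The limit is a tight centered Gaussian process $K$ with
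$$
\Cov\big(K(t,s),K(t',s')\big)=\min(t,t')\sum_{k\in\Z}\Cov(\ind_{f\le s},\ind_{f\circ T^k\le s'}),
$$
and this series converges absolutely.
\end{thm}

\begin{rqe}
Suppose that the $F_i$ are H\"older continuous of order $\alpha\in\,]0,1]$ and that $\omega(f,x)=O(|\log x|^{-a})$. Then \eqref{condK} holds with $b=a\alpha$, so that $a>1/\alpha$ is enough. In this setting, the theorem of \cite{DMP} requires
$$
a>a(\ell,\alpha)=\min_{p\ge\max(\ell+2,2\ell)}\max\Big(\frac{p}{\alpha(p-2\ell)},\frac{(p-1)(p+2\alpha)}{p\alpha}\Big).
$$
The second term in the maximum exceeds $(p-1)/\alpha\ge(\ell+1)/\alpha$, so Theorem \ref{Kiefer} contains that theorem. For $\ell=\alpha=1$, the condition $a>10/3$ becomes $a>1$.
\end{rqe}

For H\"older observables, the non-sequential process was studied by Durieu and Jouan \cite{DJ} and by Dehling and Durieu \cite{DD}. Condition \eqref{condK} also covers the situation of \cite{DD}, where $f$ is H\"older continuous and the $F_i$ have modulus of continuity $O(|\log x|^{-b})$ with $b>1$.

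Dehling, Durieu and Tusche \cite{DDT1,DDT2} extended the method of \cite{DD} to classes of functions and to the sequential process. Their inputs are multiple mixing and the central limit theorem for H\"older functions. They need brackets of size $\delta$ and of H\"older norm at most $\exp(C\delta^{-1/\gamma})$ with $\gamma>d_0+1$, where $d_0$ is the size of the largest neutral Jordan block of $M$. Under \eqref{condK}, smoothing the indicators gives $\LL^1$-brackets with $\gamma=b$, so that approach leads to a threshold depending on $T$.

\section{Probabilistic results}\label{prob}

From now on, $u\ll v$ stands for $u\le Cv$, where $C$ may depend on the data of the statement and on the order $q$ of the moment considered, but not on running variables such as $n,i,j,k,s,t$. We set
$$
N_j=2^{2^j},\qquad j\ge0 .
$$

\begin{defi}\label{array}
Let $(X_k)_{k\in\Z}$ be random variables with values in a measurable space. A family $(X_{j,k})_{j\ge0,k\in\Z}$ is a \emph{block independent array} for $(X_k)$ if the following holds for some positive integer $\kappa$, with the notation
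$$
m_j=\kappa2^j\quad\text{and}\quad Z_{j,k}=(X_{0,k},\dots,X_{j,k}).
$$
\begin{enumerate}
\item[(a)] The sequence $(X_k,X_{0,k},X_{1,k},\dots)_{k\in\Z}$ is strictly stationary, and each $X_{j,k}$ has the law of $X_0$.
\item[(b)] For every $j$, if $I_1,\dots,I_r$ are intervals of $\Z$ with at most $N_j$ elements each and at mutual distance at least $m_j$, then the blocks $(Z_{j,k})_{k\in I_1},\dots,(Z_{j,k})_{k\in I_r}$ are independent.
\end{enumerate}
\end{defi}

If $\varphi$ is measurable, then $(\varphi(X_{j,k}))$ is a block independent array for $(\varphi(X_k))$. Approximation by such arrays is a variant of the S-mixing condition of Berkes, H\"ormann and Schauer \cite{BHS}.

\subsection{Moment inequalities and the invariance principle}

Let $\B$ be either $\R^r$ or $\LL^p$ with $2\le p<\infty$. Only $\R^r$ is needed for Theorem \ref{Kiefer}. We write $\|V\|_q=(\E|V|_\B^q)^{1/q}$. We shall use three classical facts about independent, bounded and centered $\B$-valued variables $V_1,V_2,\dots$
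\begin{enumerate}
\item[(I1)] Since $\B$ has type 2, Doob's inequality gives
$$\Big\|\max_{k\le n}|V_1+\dots+V_k|_\B\Big\|_2\ll\Big(\sum_{k\le n}\|V_k\|_2^2\Big)^{1/2}.$$
\item[(I2)] If $\B=\R$ and $q\ge2$, the inequalities of Rosenthal \cite{Ro} and Doob give
$$\Big\|\max_{k\le n}|V_1+\dots+V_k|\Big\|_q\ll\Big(\sum_{k\le n}\|V_k\|_2^2\Big)^{1/2}+\Big(\sum_{k\le n}\|V_k\|_q^q\Big)^{1/q}.$$
\item[(I3)] If the $V_k$ have the same law, then $\{u^{-1/2}\sum_{k\le ut}V_k,\,t\in[0,1]\}$ converges in distribution in $D_\B([0,1])$, as $u\to\infty$, to the Wiener process with covariance operator $\E(g(V_1)h(V_1))$. This is Donsker's theorem; for $\B=\LL^p$ see \cite{HP,Ku}.
\end{enumerate}

\begin{lem}\label{moment}
Consider a block independent array. Let $j\ge0$, and let $D_k=\psi_k(Z_{j,k})$ be bounded and centered $\B$-valued variables. Then
\begin{equation}\label{m2}
\Big\|\max_{k\le n}|D_1+\dots+D_k|_\B\Big\|_2\ll\Big(m_j\sum_{k=1}^n\|D_k\|_2^2\Big)^{1/2}.
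\end{equation}
If moreover $\B=\R$ and $|D_k|\le2$, then for $q\ge2$
\begin{equation}\label{mq}
\Big\|\max_{k\le n}|D_1+\dots+D_k|\Big\|_q\ll\Big(m_j\sum_{k=1}^n\|D_k\|_2^2\Big)^{1/2}+m_jn^{1/q}.
\end{equation}
The constants depend only on $\B$ and on $q$, respectively.
\end{lem}

\begin{proof}
By (b), the $D_k$ whose indices lie in one residue class modulo $m_j$ are independent. Apply (I1) or (I2) to each class, add the $m_j$ bounds, and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{WIP}
Let $(X_k)$ be bounded and centered $\B$-valued variables having a block independent array such that
\begin{equation}\label{condWIP}
\sum_{j\ge0}2^{j/2}\|X_{j,0}-X_0\|_2<\infty .
\end{equation}
Then $\Lambda(g,h)=\sum_{k\in\Z}\Cov(g(X_0),h(X_k))$ converges absolutely for $g,h\in\B^*$, and $W_n(t)=n^{-1/2}\sum_{k=1}^{[nt]}X_k$ converges in distribution in $D_\B([0,1])$ to the Wiener process with covariance operator $\Lambda$.
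\end{prop}

\begin{proof}
Put $D_{0,k}=X_{0,k}$ and $D_{j,k}=X_{j,k}-X_{j-1,k}$ for $j\ge1$, and let $\delta_j=\sqrt{m_j}\,\|D_{j,0}\|_2$. Each $D_{j,k}$ is a centered function of $Z_{j,k}$. By \eqref{condWIP}, $\sum_j\delta_j<\infty$ and $X_k=\sum_jD_{j,k}$ in quadratic mean.

\smallskip\noindent\emph{The covariance series.}
Fix $g,h\in\B^*$ and let $i\le j$. By (b), $D_{i,k}$ is independent of $D_{j,0}$ when $|k|\ge m_j$. Hence, for suitable deterministic signs, the Cauchy--Schwarz inequality and \eqref{m2} give
$$
\sum_{k\in\Z}\big|\E\big(g(D_{j,0})h(D_{i,k})\big)\big|
=\E\Big(g(D_{j,0})\sum_{|k|<m_j}\pm h(D_{i,k})\Big)
\ll\|D_{j,0}\|_2\sqrt{m_im_j}\,\|D_{i,0}\|_2=\delta_i\delta_j .
$$
By stationarity and symmetry, the bound $\delta_i\delta_j$ also holds for $i>j$. Summing over $i$ and $j$ proves the absolute convergence. In particular $\E(g(W_n(1))^2)\to\Lambda(g,g)$.

\smallskip\noindent\emph{Bernstein blocks.}
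Fix $j$. Cut the positive integers into consecutive periods, each made of a block of length $N_j$ followed by a gap of length $m_j$. Let $V_i$ be the sum of the $X_{j,k}$ over the $i$th block. The $V_i$ are independent and identically distributed, so by (I3)
$$
W_n^j(t)=n^{-1/2}\sum_{1\le i\le nt/(N_j+m_j)}V_i
$$
converges in distribution to a Wiener process $W^j$. Its covariance operator satisfies $\Lambda_j(g,g)=\lim_n\E(g(W_n^j(1))^2)$.

The difference $\sqrt n\,(W_n(t)-W^j_n(t))$ has three parts. The first is $\sum_{i>j}\sum_{k=1}^{[nt]}D_{i,k}$. The second is the sum of the $X_{j,k}$ over those $k\le nt$ which lie in gaps; there are at most $nm_j/N_j$ such indices. The third consists of at most $N_j$ terms $X_{j,k}$ from the unfinished period. Applying \eqref{m2} to the first two, we get
\begin{equation}\label{eps}
\varepsilon_j:=\limsup_{n\to\infty}\Big\|\sup_{t\le1}|W_n(t)-W_n^j(t)|_\B\Big\|_2\ll\sum_{i>j}\delta_i+\frac{m_j}{\sqrt{N_j}}\xrightarrow[j\to\infty]{}0 .
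\end{equation}
Taking $t=1$ shows that $\Lambda_j(g,g)\to\Lambda(g,g)$. By polarization, $\Lambda_j(g,h)\to\Lambda(g,h)$.

\smallskip\noindent\emph{The limit.}
We conclude by completeness, as in \cite{DDV}. Linear interpolation changes $W_n$ and $W_n^j$ by $O(n^{-1/2})$ for fixed $j$, so we may work in the Polish space of continuous paths. On the laws on this space, the bounded Lipschitz distance $d_{BL}$ is complete and metrizes weak convergence \cite[Chapter 11]{Du}. By \eqref{eps}, $\limsup_nd_{BL}(W_n,W^j)\le\varepsilon_j$. Thus the laws of the $W_n$ form a Cauchy sequence, whose limit is also the limit of the laws of the $W^j$. Passing to the limit in characteristic functions, we see that it is centered Gaussian with covariance $\min(t,t')\Lambda(g,h)$.
\end{proof}

\subsection{The sequential empirical process}

In the next proof, each step of the chain refines both the grid and the approximation of the sequence. Chaining through approximations of increasing accuracy was used in \cite{DDV,DD}, with Lipschitz or H\"older functions in place of our perturbed variables.

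\begin{prop}\label{emp}
Let $(X_k)$ be random vectors in $[0,1]^\ell$ with distribution function $F$ and uniformly distributed coordinates. Suppose that they have a block independent array such that, for some $b>1$, some $c>0$ and all $j\ge0$,
\begin{equation}\label{close}
\PP\big(|X_{j,0}-X_0|>c2^{-bj}\big)\le c2^{-bj}.
\end{equation}
Then $G_n(t,s)=n^{-1/2}\sum_{k=1}^{[nt]}(\ind_{X_k\le s}-F(s))$ converges in distribution in $\ell^\infty([0,1]\times[0,1]^\ell)$ to a tight centered Gaussian process with covariance $\min(t,t')\sum_{k\in\Z}\Cov(\ind_{X_0\le s},\ind_{X_k\le s'})$. This series converges absolutely.
\end{prop}

\begin{proof}
\emph{Brackets.}
Let $\eta_j=2^{-bj}$. For $s\in[0,1]^\ell$, define $s^j$ by rounding each coordinate of $s$ down to a multiple of $\eta_j$. As $s$ varies, $s^j$ takes $O(2^{b\ell j})$ values. Put
$$
s^{j,\pm}=s^j\pm(c+1)\eta_j(1,\dots,1),\qquad H^\pm_{j,k}(s)=\ind_{X_{j,k}\le s^{j,\pm}},\qquad B_{j,k}=\{|X_{j,k}-X_k|>c\eta_j\}.
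$$
Then
\begin{equation}\label{bracket}
H^-_{j,k}(s)-\ind_{B_{j,k}}\le\ind_{X_k\le s}\le H^+_{j,k}(s)+\ind_{B_{j,k}},
\end{equation}
and, since the coordinates are uniform,
\begin{equation}\label{width}
\E\big(H^+_{j,k}(s)-H^-_{j,k}(s)\big)=F(s^{j,+})-F(s^{j,-})\le2\ell(c+1)\eta_j .
\end{equation}
By \eqref{close} and \eqref{width}, the outer terms of \eqref{bracket} differ by $O(\eta_j)$ in expectation. They also enclose $H^\pm_{j,k}(s)$ and $\ind_{X_{j,k}\le s}$. The square of a difference of two indicators equals its absolute value, so
\begin{equation}\label{L2}
\|H^\pm_{j,k}(s)-\ind_{X_k\le s}\|_2^2\ll\eta_j\quad\text{and}\quad\|\ind_{X_{j,k}\le s}-\ind_{X_k\le s}\|_2^2\ll\eta_j .
\end{equation}

\smallskip\noindent\emph{Finitely many values of $s$.}
Let $\Sigma\subset[0,1]^\ell$ be finite. Since $b>1$, the second bound in \eqref{L2} shows that the vectors $(\ind_{X_k\le s}-F(s))_{s\in\Sigma}$ satisfy \eqref{condWIP}. By Proposition \ref{WIP}, the covariance series converge absolutely, and $(G_n(\cdot,s))_{s\in\Sigma}$ converges for the uniform metric to a Wiener process with the announced covariance.

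\smallskip\noindent\emph{Chaining.}
Write $|\cdot|_\infty$ for the supremum over $(t,s)$, and let
$$
G^\pm_{n,j}(t,s)=n^{-1/2}\sum_{k=1}^{[nt]}\big(H^\pm_{j,k}(s)-F(s^{j,\pm})\big),\qquad
\Delta_{n,j}=\max_{\sigma,\tau\in\{+,-\}}|G^\tau_{n,j+1}-G^\sigma_{n,j}|_\infty .
$$
The process $\sqrt n\,(G^\tau_{n,j+1}-G^\sigma_{n,j})$ depends on $s$ only through $(s^j,s^{j+1})$, which takes $O(2^{2b\ell j})$ values. Its summands are centered functions of $Z_{j+1,k}$. They are bounded by $2$, and have variance $O(\eta_j)$ by the first bound in \eqref{L2}. We apply \eqref{mq} and the inequality $\E\max_{i\le r}|V_i|\le r^{1/q}\max_i\|V_i\|_q$, valid for arbitrary random variables. With $\theta=2b\ell/q$, this gives
\begin{equation}\label{link}
\E\,\Delta_{n,j}\ll2^{\theta j}\big(2^{-j(b-1)/2}+2^jn^{1/q-1/2}\big).
\end{equation}
Fix $\gamma\in\,]1/(2b),1/2[$, and then $q\ge2$ so large that
\begin{equation}\label{choice}
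\theta<(b-1)/2\quad\text{and}\quad\gamma(1+\theta)+1/q<1/2 .
\end{equation}
We stop the chain at the level $L=[\gamma\log_2n]$. By \eqref{bracket} and \eqref{width},
$$
G^-_{n,L}-R_n\le G_n\le G^+_{n,L}+R_n,\quad\text{where}\quad R_n=2\ell(c+1)\sqrt n\,\eta_L+n^{-1/2}\sum_{k=1}^n\ind_{B_{L,k}},
$$
and $\E R_n\ll n^{1/2-b\gamma}\to0$. For $J<L$, both $G^+_{n,L}$ and $G^-_{n,L}$ are within $\sum_{j=J}^{L-1}\Delta_{n,j}$ of $G^+_{n,J}$. Hence $|G_n-G^+_{n,J}|_\infty\le R_n+\sum_{j=J}^{L-1}\Delta_{n,j}$. As $G^+_{n,J}(t,s)=G^+_{n,J}(t,s^J)$, it follows that
$$
\sup_{t,s}|G_n(t,s)-G_n(t,s^J)|\le2R_n+2\sum_{j=J}^{L-1}\Delta_{n,j}.
$$
The second terms in \eqref{link} add up to $O(n^{\gamma(1+\theta)+1/q-1/2})$. Therefore, by \eqref{choice},
\begin{equation}\label{tight}
\limsup_{n\to\infty}\E^*\sup_{t,s}|G_n(t,s)-G_n(t,s^J)|\ll\sum_{j\ge J}2^{j(\theta-(b-1)/2)}\xrightarrow[J\to\infty]{}0 ,
\end{equation}
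where $\E^*$ denotes outer expectation.

\smallskip\noindent\emph{Conclusion.}
For fixed $J$, the finitely many processes $G_n(\cdot,s^J)$ have continuous limits. So, given $\varepsilon>0$, we can choose $J$ by \eqref{tight} and then cut $[0,1]$ into short intervals, to obtain a finite partition of $[0,1]\times[0,1]^\ell$ with the following property: for large $n$, the outer probability that $G_n$ oscillates by more than $\varepsilon$ on some cell is less than $\varepsilon$. This property and the convergence of the finite-dimensional distributions imply convergence to a tight limit \cite[Theorems 1.5.4 and 1.5.6]{VW}.
\end{proof}

\section{Independence for ergodic torus automorphisms}\label{torus}

The Fej\'er kernel
$$
\Phi_N(x)=\prod_{i=1}^d\frac1N\Big(\frac{\sin\pi Nx_i}{\sin\pi x_i}\Big)^2
$$
is a probability density on $\T^d$ whose Fourier coefficients vanish at every $u\in\Z^d$ with $|u|\ge N$. On a product space, take independent coordinates $U$ and $(\xi_{j,k})_{j\ge0,k\in\Z}$, where $U$ has law $\bar\lambda$ and $\xi_{j,k}$ has density $\Phi_{N_j}$. We regard functions on $(\T^d,\bar\lambda)$ as functions of $U$, which does not change their outer expectations \cite[Section 1.2]{VW}.

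\begin{thm}\label{indep}
The variables $Y_{j,k}=T^kU+\xi_{j,k}$ form a block independent array for $(T^kU)_{k\in\Z}$, and
\begin{equation}\label{tail}
\PP\big(|Y_{j,0}-U|>N_j^{-1/2}\big)\le dN_j^{-1/2}.
\end{equation}
\end{thm}

The arithmetic behind this statement is due to Katznelson \cite{Ka}. To prove that $T$ is Bernoulli, he combined a form of Lemma \ref{dioph} below with Fej\'er sums and obtained approximate independence of partitions. For the use of separated frequencies in central limit theorems, see also \cite{CLR}. What is added here is to treat the kernel as the law of a noise, which makes the independence exact. Perturbations of a different kind are used to create independence for random walks on the circle in \cite{BB}.

We need two lemmas. Let $A$ be the transpose of $M$. Let $\Pi$ be the spectral projection of $A$ on ${\mathbb C}^d$ associated with the eigenvalues of modulus larger than one. By the Jordan decomposition, there is $\rho\in\,]0,1[$ such that, for $k\ge0$ and $u\in{\mathbb C}^d$,
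\begin{equation}\label{jordan}
|\Pi A^{-k}u|\ll\rho^k|u|\quad\text{and}\quad|(I-\Pi)A^ku|\ll(k+1)^{d-1}|u| .
\end{equation}
In this section, the implied constants depend only on $A$.

\begin{lem}\label{dioph}
There is $\beta\ge0$ such that $1\ll|\Pi v|\,|v|^\beta$ for all $v\in\Z^d\setminus\{0\}$.
\end{lem}

\begin{proof}
We use Liouville's argument. Let $\mathcal G$ be the Galois group of the characteristic polynomial of $A$ over $\mathbb Q$. For an eigenvalue $\mu$, put $Q_\mu=\prod_{\nu\ne\mu}(A-\nu I)^d$, where $\nu$ runs over the other distinct eigenvalues. This matrix is invertible on the generalized eigenspace of $\mu$ and vanishes on the others. Since $v\ne0$, some coordinate $z=(Q_\mu v)_i$ is nonzero for some $\mu$. It is an algebraic integer, so $\prod_{\sigma\in\mathcal G}\sigma(z)$ is a nonzero rational integer. Each factor $\sigma(z)=(Q_{\sigma(\mu)}v)_i$ is $O(|v|)$.

By Kronecker's theorem, a nonzero algebraic integer which is not a root of unity has a conjugate of modulus larger than one. Thus $|\sigma(\mu)|>1$ for some $\sigma\in\mathcal G$. For this $\sigma$ we have $Q_{\sigma(\mu)}v=Q_{\sigma(\mu)}\Pi v$, and the corresponding factor is $O(|\Pi v|)$. The lemma follows with $\beta=\mathrm{card}(\mathcal G)-1$.
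\end{proof}

\begin{lem}\label{split}
There is a positive integer $\kappa$ with the following property. Let $j\ge0$, and let $I_1,\dots,I_r$ be intervals of $\Z$ with at most $N_j$ elements each, at mutual distance at least $m_j=\kappa2^j$. Let $v_i=\sum_{k\in I_i}A^ku_k$, where $u_k\in\Z^d$ and $|u_k|\le2N_j$. If $v_1+\dots+v_r=0$, then $v_1=\dots=v_r=0$.
\end{lem}

\begin{proof}
Number the intervals from left to right. By induction on $r$, it is enough to show that $v_r=0$. After multiplying by a power of $A$, we may assume that $\min I_r=0$, so that the other intervals lie in $]-\infty,-m_j]$. By \eqref{jordan},
$$
|\Pi v_r|=|\Pi(v_1+\dots+v_{r-1})|\ll\rho^{m_j}N_j\quad\text{and}\quad|(I-\Pi)v_r|\ll N_j^{d+1}.
$$
In particular $|v_r|\ll N_j^{d+1}$. If the integer vector $v_r$ is nonzero, Lemma \ref{dioph} gives
$$
1\le C\rho^{m_j}N_j^{1+(d+1)\beta}=C\big(\rho^\kappa\,2^{1+(d+1)\beta}\big)^{2^j},
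$$
with $C\ge1$ depending only on $A$. This fails for every $j$ once $\rho^\kappa2^{1+(d+1)\beta}<1/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Each factor of $\Phi_N$ is a probability density bounded by $1/(4Nx_i^2)$ on $[-1/2,1/2]$. Hence $\PP(|\xi_{j,0}|>\varepsilon)\le d/(2N_j\varepsilon)$, which gives \eqref{tail}. Property (a) holds because $\bar\lambda$ is invariant under $T$ and under translations.

We check (b) with the integer $\kappa$ of Lemma \ref{split}. Write $e_u(x)=\exp(2\pi\mathrm i\langle u,x\rangle)$, so that $e_u\circ T^k=e_{A^ku}$. A probability measure on a torus is determined by its Fourier coefficients. It is therefore enough to show that $\E(\chi_1\cdots\chi_r)=\E(\chi_1)\cdots\E(\chi_r)$ whenever
$$
\chi_i=\prod_{k\in I_i}\prod_{l=0}^je_{u_{l,k}}(Y_{l,k}),\qquad u_{l,k}\in\Z^d .
$$
Put $u_k=\sum_{l=0}^ju_{l,k}$, $v_i=\sum_{k\in I_i}A^ku_k$ and $w_i=\prod_{k\in I_i}\prod_{l=0}^j\E(e_{u_{l,k}}(\xi_{l,k}))$. Integrating over the noise and over $U$, we find
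$$
\E(\chi_i)=w_i\ind_{v_i=0}\quad\text{and}\quad\E(\chi_1\cdots\chi_r)=w_1\cdots w_r\,\ind_{v_1+\dots+v_r=0}.
$$
If some $w_i$ vanishes, both sides of the required identity are zero. Otherwise $|u_{l,k}|<N_l$ for all $l$ and $k$. Then $|u_k|\le N_0+\dots+N_j\le2N_j$, and the identity follows from Lemma \ref{split}.
\end{proof}

\section{Proof of Theorems \ref{EmpLp} and \ref{Kiefer}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{EmpLp}]
The map $\varphi:\T^d\to\LL^p$ given by $\varphi(x)(s)=\ind_{f(x)\le s}-F(s)$ is bounded and centered, and $|\varphi(x)-\varphi(y)|_{\LL^p}=|f(x)-f(y)|^{1/p}$. By \eqref{tail},
$$
\|\varphi(Y_{j,0})-\varphi(U)\|_2\ll\omega(f,N_j^{-1/2})^{1/p}+N_j^{-1/4}.
$$
For $j\ge2$, the interval $[N_j^{-1/2},N_{j-1}^{-1/2}]$ contributes at least a constant times $2^{j/2}\omega(f,N_j^{-1/2})^{1/p}$ to the integral \eqref{condLp}. Hence \eqref{condWIP} holds for $X_k=\varphi(T^kU)$ and $X_{j,k}=\varphi(Y_{j,k})$. We conclude by Theorem \ref{indep} and Proposition \ref{WIP}.
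\end{proof}

\begin{proof}[Proof of Theorem \ref{Kiefer}]
Let $\Psi(s)=(F_1(s_1),\dots,F_\ell(s_\ell))$ and $\tilde f=\Psi\circ f$. Since the $F_i$ are continuous, the coordinates of $\tilde f$ are uniformly distributed on $[0,1]$. By Theorem \ref{indep}, $X_{j,k}=\tilde f(Y_{j,k})$ is a block independent array for $X_k=\tilde f(T^kU)$. By \eqref{condK}, $\omega(\tilde f,N_j^{-1/2})\ll2^{-bj}$. As also $N_j^{-1/2}\ll2^{-bj}$, the bound \eqref{tail} implies \eqref{close}. Proposition \ref{emp} thus applies to the process $G_n$ built from $(X_k)$.

It remains to return from $\tilde f$ to $f$. The inequality $f_i(x)\le s_i$ implies $\tilde f_i(x)\le F_i(s_i)$. The converse can fail only if $\tilde f_i(x)$ is one of the countably many values which $F_i$ takes on a nondegenerate interval of constancy. Such points $x$ form a null set which does not depend on $s$. So, almost surely, $\ind_{f(T^kU)\le s}=\ind_{X_k\le\Psi(s)}$ for all $k$ and $s$, and
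$$
n^{-1/2}S_{[nt]}(s)=G_n(t,\Psi(s))\quad\text{for all }(t,s)\in[0,1]\times\R^\ell .
$$
Composition with $\Psi$ is a continuous linear map from $\ell^\infty([0,1]\times[0,1]^\ell)$ to $\ell^\infty([0,1]\times\R^\ell)$. The continuous mapping theorem gives the convergence, with the stated covariance.
\end{proof}

\section{An additional result for partial sums}\label{add}

Theorem \ref{indep} applies equally well to discontinuous observables. Let $f:\T^d\to\R$ be bounded and measurable, and let $\omega_2(f,\delta)=\sup_{|y|\le\delta}\|f(\cdot+y)-f\|_2$. Conditioning on the noise and using \eqref{tail}, we get $\|f(Y_{j,0})-f(U)\|_2\ll\omega_2(f,N_j^{-1/2})+N_j^{-1/4}$. As in the proof of Theorem \ref{EmpLp}, Proposition \ref{WIP} then yields the weak invariance principle for $\sum_{k=1}^n(f\circ T^k-\bar\lambda(f))$ whenever
$$
\int_0^{1/2}\frac{\omega_2(f,t)}{t\,|\log t|^{1/2}}\,dt<\infty .
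$$
Since $\omega_2\le\omega$, this includes the weak invariance principle of \cite[Section 6]{DMP}.

\begin{thebibliography}{99}

\bibitem{BB} I. Berkes and B. Borda, Random walks on the circle and Diophantine approximation. arXiv:2204.00274.

\bibitem{BHS} I. Berkes, S. H\"ormann and J. Schauer, Asymptotic results for the empirical process of stationary sequences. \emph{Stochastic Process. Appl.} 119 (2009), 1298--1324.

\bibitem{CLR} J.-P. Conze, S. Le Borgne and M. Roger, Central limit theorem for products of toral automorphisms. arXiv:1006.4051.

\bibitem{DMP} J. Dedecker, F. Merlev\`ede and F. P\`ene, Empirical central limit theorems for ergodic automorphisms of the torus. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 10 (2013), 731--766.

\bibitem{DD} H. Dehling and O. Durieu, Empirical processes of multidimensional systems with multiple mixing properties. \emph{Stochastic Process. Appl.} 121 (2011), 1076--1096.

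\bibitem{DDT1} H. Dehling, O. Durieu and M. Tusche, Approximating class approach for empirical processes of dependent sequences indexed by functions. \emph{Bernoulli} 20 (2014), 1372--1403.

\bibitem{DDT2} H. Dehling, O. Durieu and M. Tusche, A sequential empirical CLT for multiple mixing processes with application to $\mathcal B$-geometrically ergodic Markov chains. \emph{Electron. J. Probab.} 19 (2014). arXiv:1303.4537.

\bibitem{DDV} H. Dehling, O. Durieu and D. Voln\'y, New techniques for empirical processes of dependent data. \emph{Stochastic Process. Appl.} 119 (2009), 3699--3718.

\bibitem{Du} R. M. Dudley, \emph{Real Analysis and Probability}. Cambridge University Press, 2002.

\bibitem{DJ} O. Durieu and P. Jouan, Empirical invariance principle for ergodic torus automorphisms; genericity. \emph{Stoch. Dyn.} 8 (2008), 173--195.

\bibitem{HP} J. Hoffmann-J{\o}rgensen and G. Pisier, The law of large numbers and the central limit theorem in Banach spaces. \emph{Ann. Probab.} 4 (1976), 587--599.

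\bibitem{Ka} Y. Katznelson, Ergodic automorphisms of $T^n$ are Bernoulli shifts. \emph{Israel J. Math.} 10 (1971), 186--195.

\bibitem{Ku} J. Kuelbs, The invariance principle for Banach space valued random variables. \emph{J. Multivariate Anal.} 3 (1973), 161--172.

\bibitem{LB} S. Le Borgne, Limit theorems for non-hyperbolic automorphisms of the torus. \emph{Israel J. Math.} 109 (1999), 61--73.

\bibitem{Le} V. P. Leonov, On the central limit theorem for ergodic endomorphisms of compact commutative groups. \emph{Dokl. Akad. Nauk SSSR} 135 (1960), 258--261.

\bibitem{Li} D. A. Lind, Dynamical properties of quasihyperbolic toral automorphisms. \emph{Ergodic Theory Dynam. Systems} 2 (1982), 49--68.

\bibitem{Ro} H. P. Rosenthal, On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. \emph{Israel J. Math.} 8 (1970), 273--303.

\bibitem{VW} A. W. van der Vaart and J. A. Wellner, \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

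\end{thebibliography}

\end{document}
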